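\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Amicable Hadamard matrices and digraphs]{Amicable Hadamard matrices and the existence of locally semicomplete weakly distance-regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of commutative locally semicomplete weakly distance-regular digraphs contains a family whose existence is equivalent to that of skew Hadamard matrices. We prove that, for almost all odd $v$, there is a skew Hadamard matrix of order $2^tv$ with $t=(\log v)^{o(1)}$, and that every positive integer $n$ divides the order of a skew Hadamard matrix of order $n^{1+o(1)}$. In both cases the matrix belongs to a pair of amicable Hadamard matrices.
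\end{abstract}

\maketitle

\section{Introduction}

All digraphs are finite and have no loops. In a strongly connected digraph $\Gamma$, write $\partial(x,y)$ for the distance from $x$ to $y$, and call $\tilde\partial(x,y)=(\partial(x,y),\partial(y,x))$ the \emph{two-way distance}. Following Wang and Suzuki \cite{WS}, $\Gamma$ is \emph{weakly distance-regular} if the two-way distances define an association scheme on its vertices, and \emph{commutative} if this scheme is commutative. A digraph is \emph{semicomplete} if every two distinct vertices are joined by an arc in at least one direction. It is \emph{locally semicomplete} \cite{BJ} if all its in-neighbourhoods and out-neighbourhoods induce semicomplete digraphs.

Let $\Lambda$ be an orientation of the complete multipartite graph with $r$ parts of size $2$, with adjacency matrix $A$. It is a \emph{doubly regular $(r,2)$-team tournament of type II} \cite{JJKS} if each vertex has exactly one out-neighbour in every other part, and $A^2$ is a linear combination of $A+A^{\top}$ and $J-I-A-A^{\top}$, where $J$ is the all-ones matrix.

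Yang, Li and Wang \cite[Theorem 1.1]{YLW} classified the commutative weakly distance-regular digraphs that are locally semicomplete but not semicomplete. Each is a (generalized) lexicographic product whose first factor is either an explicit circulant or such a team tournament $\Lambda$. Their theorem does not say for which $r$ the digraph $\Lambda$ exists. This paper addresses that question, which is a classical problem on Hadamard matrices.

A \emph{Hadamard matrix} of order $r$ is a $(\pm1)$-matrix $M$ with $MM^\top=rI$. It is \emph{skew} if $M-I$ is skew-symmetric. A skew Hadamard matrix $M$ and a symmetric Hadamard matrix $N$ are \emph{amicable} if $MN^\top=NM^\top$. For $r\geq4$, a skew Hadamard matrix of order $r$ exists if and only if $\Lambda$ does (see Lemma \ref{team}), and if and only if there is a doubly regular tournament on $r-1$ vertices \cite{RB}. These objects are conjectured to exist whenever $4\mid r$.

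For Hadamard matrices with no symmetry condition, Seberry \cite{S76} proved that the order $2^tv$ occurs for every odd $v$ with $t=O(\log v)$. The constant was reduced by Craigen \cite{Cr} and by others, including Du and Jiang \cite{DJ}. Using Paley matrices, de Launey \cite{dL} obtained $t\leq2+\epsilon\log_2v$ for a set of $v$ of positive density. For a survey see \cite{EKLO}, and for further recent work see \cite{Asy,Ma}.

Much less is known about skew matrices. In 1978, Seberry \cite{S78} conjectured that for every odd $v$ some $2^tv$ is the order of a skew Hadamard matrix. The recent account \cite[Problem 2]{Skew} lists this as open, and records Kline's solution for prime powers $v\equiv3,5\pmod 8$ and $v\equiv7\pmod{16}$. Paley matrices cannot settle it \cite{CP}. Whether amicable Hadamard matrices exist in all orders divisible by $4$ is \cite[Problem 5]{Skew}.

Our main theorem proves Seberry's conjecture for almost all $v$, in the stronger amicable form and with an exponent below every fixed power of $\log v$. It also proves the full existence conjecture up to a factor $x^{o(1)}$.

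\begin{thm}\label{main}
There is an absolute constant $C$ such that, with
$$L(x)=\exp\big(C(\log\log\log x)^2\big),$$
the following hold for all sufficiently large $x$.
\begin{enumerate}
\item\label{main1} For all but $O(x/\log\log x)$ odd integers $v\leq x$, there are amicable Hadamard matrices of order $2^tv$ for every integer $t\geq L(x)$.
\item\label{main2} There are positive integers $a,b\leq L(x)$ such that amicable Hadamard matrices of order $2^a3^bn$ exist for every positive integer $n\leq x$.
\end{enumerate}
\end{thm}

\begin{cor}\label{digraphs}
Let $r$ be one of the orders in Theorem \ref{main}. Then there is a commutative locally semicomplete weakly distance-regular digraph with $2r$ vertices and valency $r-1$, and there is a doubly regular tournament with $r-1$ vertices. In particular, the gaps between the integers $r\leq x$ for which these digraphs exist are at most $\exp((\log x)^{o(1)})$.
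\end{cor}

The proof gives an explicit sufficient condition on $v$, namely a divisor $p\equiv1\pmod4$ of moderate size (Proposition \ref{transfer}). It does not apply when $v$ is prime.

We construct the matrices as sums of anticommuting weighing matrices with circulant coefficients, as in \cite{Cr,S76}. The difficulty in the skew case is that the terms must anticommute with the skew matrix that fills the diagonal blocks, and few weighing matrices do. We give most of that matrix the all-ones circulant of order $p$ as its coefficient. This part then imposes no condition on terms whose coefficients have sum zero, and we arrange for all but a few terms to be of that kind.

Section 2 collects notation and known facts. Section 3 constructs small complementary families of sequences of every length, and Section 4 constructs the weighing matrices. Section 5 combines them into amicable Hadamard matrices. Theorem \ref{main} and Corollary \ref{digraphs} are deduced in Section 6.

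\section{Preliminaries}

All implied constants are absolute. A \emph{weighing matrix} of \emph{weight} $w\geq0$ is a square $(0,\pm1)$-matrix $S$ with $SS^\top=wI$. Its \emph{density} is its weight divided by its order, and its \emph{support} is the set of positions of its nonzero entries. It has \emph{sign} $\varepsilon$ if $S^\top=\varepsilon S$. A \emph{skew conference matrix} is a skew-symmetric weighing matrix supported on all off-diagonal positions.

An \emph{amicable pair} $(K,N)$ consists of a skew conference matrix $K$ and a symmetric Hadamard matrix $N$ with $KN=-NK$. Equivalently, $I+K$ and $N$ are amicable Hadamard matrices.

Put
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad E=ZX,\quad H=Z+X,\quad H'=Z-X,$$
and $H_k=H^{\ot k}$. The matrices $E,H,H'$ anticommute pairwise.

A \emph{word} of length $k$ is a tensor product of $k$ letters from $\{I,E,H,H'\}$. It is a weighing matrix with rows and columns indexed by $\mathbb F_2^k$. Its $(x,x')$-entry is nonzero exactly when the \emph{difference} $x+x'$ is $0$ at every letter $I$ and $1$ at every letter $E$. A word is skew-symmetric if it has an odd number of letters $E$, and symmetric otherwise. Two words anticommute if they have different letters, neither equal to $I$, in an odd number of places, and commute otherwise.

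The next lemma is standard (see \cite{GS}).

\begin{lemma}\label{double}
If $(K,N)$ is an amicable pair, then so is $(K\ot H+I\ot E,\,N\ot H)$.
\end{lemma}
\begin{proof}
The three summands anticommute pairwise, and the supports of the first two partition the off-diagonal positions.
\end{proof}

The following equivalence is also known (see \cite{JJKS}).

\begin{lemma}\label{team}
Let $r\geq4$. A doubly regular $(r,2)$-team tournament of type II exists if and only if there is a skew conference matrix of order $r$.
\end{lemma}
\begin{proof}
The condition on out-neighbours says that
$$2A=(J-I)\ot(I+X)+K\ot(I-X)$$
for a skew-symmetric matrix $K$ of order $r$ with off-diagonal entries $\pm1$. Then $A+A^\top=(J-I)\ot(I+X)$ and $2A^2=(J-I)^2\ot(I+X)+K^2\ot(I-X)$. Since $(J-I)^2=(r-2)(J-I)+(r-1)I$, the matrix $A^2$ is a linear combination of $A+A^\top$ and $I\ot X$ if and only if $K^2=-(r-1)I$.
\end{proof}

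Let $f$ be a Laurent polynomial, or an element of the group ring of a finite abelian group. Write $f^*$ for its image under inversion of the variables, and put $\nm f=ff^*$. Then
\begin{equation}\label{par}
\nm{f+g}+\nm{f-g}=2\nm f+2\nm g .
\end{equation}
We write $\sgn f=\varepsilon$ if $f^*=\varepsilon f$. We call $f$ \emph{ternary} if its coefficients lie in $\{0,\pm1\}$, and its \emph{support} is the set of exponents that occur in it. For a matrix $M$ over such a ring, $M^*$ is obtained by transposing and applying $*$ to the entries. Put $e_s=1+z+\dots+z^{s-1}$.

\begin{lemma}\label{golay}
For every $k\geq1$ there are at most $2\log_2k+2$ ternary polynomials $g_i$ whose supports partition $\{0,\dots,k-1\}$ and which satisfy $\sum_i\nm{g_i}=k$.
\end{lemma}
\begin{proof}
Starting from $(1,1)$, Golay's recursion $(f,g)\mapsto(f+z^{2^j}g,\,f-z^{2^j}g)$ gives, for every $j$, two $(\pm1)$-polynomials with $2^j$ terms and $\nm f+\nm g=2^{j+1}$ \cite{Go}. Use such a pair for each binary digit $2^{j+1}$ of $k$, and a monomial if $k$ is odd. Shift them to consecutive intervals.
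\end{proof}

We need one theorem from additive number theory. It follows from the case $k=1$, $s=3$ of Drappeau and Shao \cite[Theorem 2.4]{DS}, which builds on work of Harper \cite{Ha}.

\begin{lemma}\label{smooth}
There is an absolute constant $A\geq1$ such that every sufficiently large integer $N$ is a sum of three positive integers with no prime factor greater than $(\log N)^A$.
\end{lemma}

\section{Complementary sequences}

Polynomials $f_1,\dots,f_l$ form a \emph{complementary $l$-tuple of length $g$} if each is ternary with support $\{0,\dots,g-1\}$, and $\sum_i\nm{f_i}=lg$. The goal of this section is the following bound.

\begin{prop}\label{comp}
For all sufficiently large $x$ there is a power of two $l\leq\exp(O((\log\log\log x)^2))$ such that complementary $l$-tuples exist in every length $g\leq x$.
\end{prop}

As in \cite{Cr,DJ}, we write the length as a short sum of convenient numbers. These come from matrices of polynomials, which we multiply in the manner of \cite{TL,Tu}.

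Let $m=2^k$ with $k\geq1$. An \emph{$m$-system of length $n$} is an $m\times m$ matrix $M$ of ternary polynomials such that the supports of the entries partition $\{0,\dots,n-1\}$ and $MM^*=(n/m)I$. A positive integer $e$ is \emph{$k$-good} if there is a $2^k$-system of length $16^ke$.

\begin{lemma}\label{good}
The number $1$ is $1$-good. If $e$ and $e'$ are $k$-good, then the following hold:
\begin{enumerate}
\item\label{good1} $2e$ is $k$-good, and $e$ is $(k+1)$-good;
\item\label{good2} $16^kee'$ is $k$-good;
\item\label{good3} $e+e'$ is $(2k+1)$-good.
\end{enumerate}
Consequently, a sum of $r$ $k$-good numbers is $4rk$-good.
\end{lemma}
\begin{proof}
Let $M_1,M_2$ be $m$-systems of lengths $n_1,n_2$, where $m=2^k$.

(i) Put $D=\diag(1,z^{n_1})$. Then $M_1(I\ot HD)$ is an $m$-system and $M_1\ot D$ is a $2m$-system, both of length $2n_1$. Since $\diag(1,z)$ is a $2$-system of length $2$, this also shows that $1$ is $1$-good.

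(ii) The matrix $M_1(z)H_kM_2(z^{n_1})$ is an $m$-system of length $n_1n_2$.

(iii) The $m^2$ tensor products of $k$ matrices from $\{I,X,Z,E\}$ are signed permutation matrices, and they form an orthogonal basis of the $m\times m$ matrices. With $P,Q$ running over this basis, put
$$A=\big(\tr(P^\top M_1H_kQ)\big)_{P,Q},\qquad B=\big(\tr(P^\top QM_2H_k)\big)_{P,Q}.$$
Each coefficient of $M_iH_k$ has a single nonzero row, which consists of signs. Hence every entry of $A$ is ternary with support $\{0,\dots,n_1-1\}$, and similarly for $B$ and $n_2$.

The matrices $A/m$ and $B/m$ represent left multiplication by $M_1H_k$ and right multiplication by $M_2H_k$. Thus $AB=BA$, $AA^*=m^2n_1I$ and $BB^*=m^2n_2I$. With $n=n_1+n_2$, it follows that
$$W=\begin{pmatrix}A&B\\-B^*&A^*\end{pmatrix}\quad\text{satisfies}\quad WW^*=m^2nI.$$
For $0\leq j<m^2$, multiply column $j$ of the left half by $z^{jn}$ and column $j$ of the right half by $z^{jn+n_1}$. The supports in each row now partition an interval of length $m^2n$. Multiplying the rows by suitable powers of $z$ gives a $2m^2$-system of length $2m^4n$. If $n=16^k(e+e')$, three doublings of the length give $16^{2k+1}(e+e')$.

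For the last statement, add the numbers in pairs in $\lceil\log_2r\rceil$ rounds. Each round doubles $k+1$.
\end{proof}

\begin{lemma}\label{base}
Every positive integer up to $x$ is $k$-good for some $k=o(\log x)$.
\end{lemma}
\begin{proof}
By Lemma \ref{good}, the number $3=1+2$ is $3$-good, and hence so is $2^i(3\cdot16^3)^j$ for all $i,j\geq0$. Since $\log_23$ is irrational, the ratio of consecutive numbers of this form tends to $1$. The greedy algorithm therefore writes every positive integer up to $x$ as a sum of $o(\log x)$ of them. Now apply Lemma \ref{good}.
\end{proof}

\begin{lemma}\label{step}
Let $x$ be sufficiently large and $y=(\log x)^A$, with $A$ as in Lemma \ref{smooth}. Suppose that $16^k\leq\sqrt y$ and that all positive integers up to $y^2$ are $k$-good. Then every positive integer $n\leq x$ is a sum of $O(\log\log x)$ $k$-good numbers.
\end{lemma}
\begin{proof}
We may assume $n>y^2$. Put $r=\lfloor\log n/\log y\rfloor$ and $Q=16^{kr}\leq\sqrt n$, and write $n=QN+n'$ with $0\leq n'<Q$. Since $N\geq\lfloor y\rfloor$, Lemma \ref{smooth} expresses $N$ as a sum of three positive integers with no prime factor greater than $y$.

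Group the prime factors of such a summand into factors at most $y^2$, all but one of which are at least $y$. After inserting factors $1$, there are exactly $r+1$ factors. By Lemma \ref{good} \ref{good2}, $Q$ times the summand is $k$-good. Repeat the argument with $n'<\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
By Lemma \ref{base}, Lemma \ref{step} applies with $k=o(\log\log x)$. By Lemma \ref{good}, every positive integer up to $x$ is therefore $O((\log\log x)^2)$-good. Using this with $y^2$ in place of $x$, we may apply Lemma \ref{step} again with $k=O((\log\log\log x)^2)$.

Write $g=16^kn+g'$ with $0\leq g'<16^k$, and express $n$ as a sum of $O(\log\log x)$ $k$-good numbers. Taking traces shows that the norms of the entries of a system add up to its length. Shift the corresponding systems and $g'$ monomials to consecutive intervals. We obtain $O(16^k\log\log x)$ ternary polynomials $w_j$ whose supports partition $\{0,\dots,g-1\}$, with $\sum_j\nm{w_j}=g$.

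Add zero polynomials until their number is a power of two $l=2^b$ that depends only on $x$. The entries of $H_b(w_1,\dots,w_l)^\top$ form the required tuple.
\end{proof}

\section{Anticommuting weighing matrices}

The matrices used in Section 5 are tensor products of two factors, and this section supplies both. The first factors are words.

\begin{prop}\label{words}
Let $\varepsilon_1,\dots,\varepsilon_r\in\{0,1,-1\}$ with $\varepsilon_1=0$, and put $q=6r+1$. In order $2^q$ there are a skew conference matrix $K_0$, symmetric Hadamard matrices $\Theta_1$ and $\Theta_{-1}$, a word $\theta_j$ for each $j$ with $\varepsilon_j\neq0$, and a set $\Phi$ of $O(r)$ words, such that the following hold:
\begin{enumerate}
\item\label{w1} $\theta_j$ has sign $\varepsilon_j$, and its density is $64^{1-j}/4$ if $\varepsilon_j=1$ and $64^{1-j}/2$ if $\varepsilon_j=-1$;
\item\label{w2} $K_0$, $\Theta_1$, $\Theta_{-1}$ and the $\theta_j$ anticommute pairwise;
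\item\label{w3} every member of $\Phi$ anticommutes with $\Theta_1$, $\Theta_{-1}$ and every $\theta_j$;
\item\label{w4} the supports of the members of $\Phi$ partition the positions, and the supports of the $\theta_j$ are pairwise disjoint unions of parts of this partition;
\item\label{w5} $\Phi$ has $31$ members of density $1/32$ whose supports meet that of no $\theta_j$, and both signs occur among them.
\end{enumerate}
\end{prop}

To describe the second factors, fix a positive integer $\beta$. A number is \emph{admissible} if it is an integer multiple of $4^{-\beta}$. A \emph{$4$-adic interval} is an interval $[i4^{-j},(i+1)4^{-j})\subseteq[0,1)$ with $0\leq j\leq\beta$. A \emph{cell} is a set $D\times\Sigma$, where $D$ is a $4$-adic interval and $\emptyset\neq\Sigma\subseteq\{1,-1\}$.

\begin{prop}\label{block}
Let $\zeta_1,\zeta_2$ be admissible, with $0<\zeta_1<1/2$ and $0\leq\zeta_2<1/2$. Let $D_i\times\Sigma_i$ $(1\leq i\leq k)$ be cells, and let $\sigma_{ij}=\pm1$ for $i<j$. Then there are weighing matrices $G,C_1,C_2,C_3,B_1,\dots,B_k$ whose order is a power of two $M=2^{O(\beta+k)}$, and a map $\pi$ from their positions to $[0,1)\times\{1,-1\}$, such that the following hold:
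\begin{enumerate}
\item\label{b1} $G$ is a symmetric Hadamard matrix, and $G,C_1,C_2,C_3$ anticommute pairwise;
\item\label{b2} $C_1,C_2,C_3$ are skew-symmetric, their supports partition the off-diagonal positions, and $C_1,C_2$ have weights $\zeta_1M-1$ and $\zeta_2M$;
\item\label{b3} $B_i$ has support $\pi^{-1}(D_i\times\Sigma_i)$ and density $|D_i||\Sigma_i|/2$, and it is skew-symmetric if $\Sigma_i=\{-1\}$ and symmetric otherwise;
\item\label{b4} $B_i$ commutes with $G$ and anticommutes with $C_1$ and $C_2$, and $B_iB_j=\sigma_{ij}B_jB_i$ for $i<j$.
\end{enumerate}
\end{prop}

No relation between $B_i$ and $C_3$, or between $\Phi$ and $K_0$, is asserted. We first prove two lemmas. Call two matrices \emph{equivalent} if they are conjugate by a signed permutation matrix, and put
$$Q=(I+X)\ot I+(I-X)\ot X .$$

\begin{lemma}\label{quarter}
The matrix $H\ot Q$ is equivalent to $H_3$. Moreover, there are symmetric weighing matrices $L_0,L_1,L_2,L_3$ of order $8$ and density $1/4$ that commute with each other and with $H_3$, and whose supports partition the positions.
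\end{lemma}
\begin{proof}
The entry of $H\ot Q$ at $((u,a,b),(u',a',b'))$ is
$$(-1)^{ab}(-1)^{a'b'}(-1)^{uu'+ab'+a'b}.$$
The last exponent is the standard inner product of $\mathbb F_2^3$ in the basis $111$, $110$, $011$. This proves the first statement. For the second, apply the same conjugation to the four matrices $H\ot X^i\ot X^j$, which commute with $H\ot Q$.
\end{proof}

The next proof uses rank-one blocks, as in Kharaghani's construction \cite{Kh}.

\begin{lemma}\label{signs}
Let $\sigma_{ij}=\pm1$ for $1\leq i<j\leq k$. There are symmetric Hadamard matrices $F_1,\dots,F_k$ that commute with $H_{5k}$ and satisfy $F_iF_j=\sigma_{ij}F_jF_i$.
\end{lemma}
\begin{proof}
For $x\in\mathbb F_2^2$, put $\Pi_x=(I+(-1)^{x_1}X)\ot(I+(-1)^{x_2}X)$. These are symmetric $(\pm1)$-matrices, and the $\Pi_x/4$ are mutually orthogonal projections with sum $I$. Define symmetric signed permutation matrices $P_{i,x}$ by
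$$\begin{array}{c|cccc}
x&00&01&10&11\\\hline
P_{0,x}&I\ot I&I\ot X&X\ot I&X\ot X\\
P_{1,x}&I\ot X&Z\ot I&X\ot Z&E\ot E\\
P_{2,x}&I\ot Z&X\ot I&X\ot X&I\ot X
\end{array}$$
In each row of the table, the supports partition the positions. Hence $N_i=\sum_x\Pi_x\ot P_{i,x}$ is a symmetric Hadamard matrix of order $16$. In each column, the first matrix commutes with the other two, and those two anticommute. So the same is true of $N_0,N_1,N_2$.

After the two middle tensor factors are exchanged, $N_0$ becomes $Q\ot Q$. Applying Lemma \ref{quarter} twice shows that $H\ot N_0$ is equivalent to $H_5$. The same conjugation takes $H\ot N_1$ and $H\ot N_2$ to anticommuting symmetric Hadamard matrices $G_1,G_2$ that commute with $H_5$.

Let $F_j$ be a tensor product of $k$ factors, of which the $i$-th is $G_1$ if $i=j$, is $G_2$ if $i<j$ and $\sigma_{ij}=-1$, and is $H_5$ otherwise. These matrices have the required relations.
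\end{proof}

\begin{proof}[Proof of Proposition \ref{words}]
For $1\leq i\leq q$, put
$$V_i=I^{\ot(i-1)}\ot E\ot H_{q-i},\qquad W_i=I^{\ot(i-1)}\ot H'\ot H_{q-i}.$$
The words $V_i$, $W_i$ and $H_q$ anticommute pairwise, and $K_0=\sum_iV_i$ is a skew conference matrix. Put $\Theta_1=H_q$ and $\Theta_{-1}=W_1$.

For a word $\psi$ of length $6$, let $\psi^{(j)}=I^{\ot(6j-6)}\ot\psi\ot H_{q-6j}$. Omitting tensor signs, put
$$\theta_j=(H'EH'EH'H)^{(j)}\ \text{ if }\varepsilon_j=1,\qquad \theta_j=(H'EH'HHH)^{(j)}\ \text{ if }\varepsilon_j=-1.$$
Then \ref{w1} holds. Up to a scalar, $\theta_j$ is the product of five or three consecutive $W_i$, beginning with $i=6j-5>1$. This gives \ref{w2}.

For $b\in\mathbb F_2^5$, let $\chi_j(b)$ be $0$, $b_2+b_4$ or $b_2$ according as $\varepsilon_j$ is $0$, $1$ or $-1$. For each $j$ and each $b\neq0$, form a word $\psi$ of length $6$ as follows. Begin with $E^{b_1}\ot\dots\ot E^{b_5}$, and replace the first letter by $H$ if $\chi_j(b)=1$. Then append $H$ or $H'$, chosen so that $\psi$ anticommutes with $H_6$. Let $\Phi$ be the set consisting of the resulting words $\psi^{(j)}$, the words $(IIIIIE)^{(j)}$, and $W_q$.

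Sorting differences by the first block of six coordinates in which they are nonzero gives \ref{w4}. The words with $j=1$ and $b\neq0$ give \ref{w5}.

Each member of $\Phi$ anticommutes with $H_q$. Its first letter is $I$ or $E$, so it also anticommutes with $W_1$. Clearly $W_q$ anticommutes with every $\theta_j$. All the words of length $6$ used above anticommute with $H_6$, so a member $\psi^{(i)}$ of $\Phi$ anticommutes with $\theta_j$ when $i\neq j$.

When $i=j$, it suffices to show that $\psi$ commutes with the product of $H_6$ and the word defining $\theta_j$. This product is a multiple of $EH'EH'EI$ or of $EH'EIII$. It commutes with $IIIIIE$. For any other $\psi$, the places $2,\dots,6$ contribute the sign $(-1)^{\chi_j(b)}$, and the first place contributes the same sign. Thus \ref{w3} holds.
\end{proof}

The next proof uses two commuting chains of words. The resulting design is a variant of Robinson's design \cite{Ro}, in which the weights are powers of two occurring in pairs.

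\begin{proof}[Proof of Proposition \ref{block}]
If $D$ is the $4$-adic interval of numbers with first base-$4$ digits $c_1,\dots,c_j$, put $L_D=L_{c_1}\ot\dots\ot L_{c_j}\ot H_{3(\beta-j)}$. Put
$$P_{\{1\}}=I\ot H,\qquad P_{\{-1\}}=E\ot H',\qquad P_{\{1,-1\}}=H_2.$$
Any two of the matrices $L_{D_i}\ot P_{\Sigma_i}$ commute or anticommute, and all commute with $H_{3\beta+2}$. Let $d=3\beta+2+5k$. By Lemma \ref{signs}, we can choose $F_i$ so that the matrices $B_i'=L_{D_i}\ot P_{\Sigma_i}\ot F_i$ commute with $H_d$ and satisfy $B_i'B_j'=\sigma_{ij}B_j'B_i'$. Put
$$s=4d+1,\qquad M=2^{s+2},\qquad G=H_{s+2},\qquad B_i=H_{d+2}\ot B_i'\ot H_{2d+1}.$$
A position selects one of $L_0,\dots,L_3$ in each of $\beta$ factors, and one of $P_{\{1\}},P_{\{-1\}}$, namely the matrix whose support contains it. These $\beta$ digits and this sign define $\pi$, and \ref{b3} follows.

For $1\leq j\leq s$, put
$$U_j=H_{j-1}\ot E\ot I^{\ot(s-j)},\qquad V_j=I^{\ot(j-1)}\ot E\ot H_{s-j}.$$
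The $U_j$ anticommute with each other and with $H_s$, and so do the $V_j$. Every $U_i$ commutes with every $V_j$. It follows that the skew-symmetric words
\begin{align*}
S_0&=H\ot E\ot I^{\ot s},& S_j&=I\ot H\ot U_j,\\
T_0&=E\ot I\ot H_s,& T_j&=E\ot E\ot V_j
\end{align*}
anticommute with each other and with $G$.

Write a difference as $(x_1,x_2,x)$ with $x\in\mathbb F_2^s$. The word $S_0$ covers $x_2=1$, $x=0$, and $T_0$ covers $x_1=1$, $x_2=0$. The other $S_j$ cover $x_1=0$, $x\neq0$, and the other $T_j$ cover $x_1=x_2=1$, $x\neq0$. So the supports partition the off-diagonal positions. The weight of $S_j$ is $2^j$ for $j\geq1$, and that of $T_j$ is $2^{s-j}$ for $j\geq0$.

Form $C_1$ by adding, for each binary digit $2^i$ of $\zeta_1M-1<2^{s+1}$, the word $T_{s-i}$ if $i\leq2d$ and the word $S_i$ if $i>2d$. All these words have index greater than $2d$. Form $C_2$ by adding $T_{s-i}$ for each binary digit $2^i$ of $\zeta_2M$. Since $2^d\zeta_2$ is an integer, these words have index less than $d$. Let $C_3$ be the sum of all remaining words, including $S_0$. Then \ref{b1} and \ref{b2} hold.

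In the places occupied by $B_i'$, every word in $C_1$ or $C_2$ equals $I^{\ot d}$ or $H_d$. It therefore has the same commutation relation with $B_i$ as with $G$. This proves \ref{b4}.
\end{proof}

\section{Orders with a divisor of moderate size}

Throughout this section, $l\geq4$ is a power of two, and $p,n$ are odd integers with
$$p\equiv1\pmod4,\qquad p\geq2^{200l},\qquad n>128p .$$
We assume that complementary $l$-tuples exist in every length up to $n$. The integer $p$ need not be prime, or coprime to $n$.

\begin{prop}\label{transfer}
There is an amicable pair of order $2^tpn$ with $t=O(l\log^3p)$.
\end{prop}

We work in the group ring of $\mathbb Z_p\times\mathbb Z_n$, with generators $z$ and $y$ of orders $p$ and $n$. Let $\beta$ be the least integer with $4^\beta\geq p^6$. Put
\begin{gather*}
h=(p-1)/2,\qquad J=e_p,\qquad Z_s=s^2-\nm{e_s},\\
T=\sum_{i=1}^h(z^i-z^{-i}),\qquad a=z^{-h/2}(1+T).
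\end{gather*}
The coefficient of $z^i$ in $a$ is $1$ for $|i|\leq h/2$ and $-1$ for the other residues. Hence $a^*=a$, and $\nm a=1+\nm T$.

The proof has four steps. We express $Z_s$ through polynomials with sum zero, choose the diagonal blocks, prescribe the remaining coefficients, and fit their supports together.

Define \emph{tiles} $\tau_1=1-z$ and $\tau_j=(1-z^{2\lceil j/2\rceil})e_{2\lfloor j/2\rfloor}$ for $j\geq2$. Each tile is ternary and has sum zero. The support of $\tau_j$ is $\{0,\dots,2j-1\}$, except that the two middle exponents are missing when $j\geq3$ is odd.

\begin{lemma}\label{tiles}
Let $s\leq h$ be a nonnegative even integer. Then $Z_s=\sum_{j\leq s/2}c_j\nm{\tau_j}$ for nonnegative integers $c_j$, of which $O(\log p)$ are nonzero, with $c_1=s^2/4$ and $\sum_{j\geq2}2jc_j\leq3s^2/4$.
\end{lemma}
\begin{proof}
We compute with Laurent polynomials. For $j\geq2$, $b=\lceil j/2\rceil$ and $c=\lfloor j/2\rfloor$, we have
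$$\nm{e_{b+c}}+\nm{e_{b-c}}+\nm{(1-z^b)e_c}=2\nm{e_b}+2\nm{e_c},$$
as one sees on multiplying by $\nm{1-z}$. Since $\nm{e_{b-c}}=(b-c)^2$, this gives
$$Z_j=2Z_b+2Z_c+\nm{(1-z^b)e_c}.$$
Apply this repeatedly to $Z_k$, where $k=s/2$, using $Z_0=Z_1=0$. At depth $i$, only the indices $\lfloor k/2^i\rfloor$ and $\lceil k/2^i\rceil$ occur. The identity
$$Z_{2k}=k^2\nm{1-z}+\nm{1+z}Z_k(z^2)$$
now gives the expansion. Comparing constant terms yields $\sum_{j\geq2}4\lfloor j/2\rfloor c_j=2(k^2-k)$. The last assertion follows because $2j\leq6\lfloor j/2\rfloor$ for $j\geq2$.
\end{proof}

Choose $b$ with $p^4\leq2^b<2p^4$. Let $\kappa$ be the largest multiple of $2^{-b}$ for which $\eta=(p-2)\kappa-1$ is at most $1/(p^2-1)$. Put
$$\xi_1=(p-1)\eta,\qquad \xi_2=\big(1-(p^2-1)\eta\big)/4 .$$
By maximality, $0\leq4\xi_2<1/p$. It follows that $0<\eta<\kappa<1/h$ and $0<\xi_1<1/p$. Define
\begin{align*}
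\alpha&=\xi_1\nm a+\xi_2\nm{J-2}+(1-\xi_1-\xi_2)\nm J,\\
\Delta&=(\kappa-\eta)\nm T+4\kappa Z_h-(p-1).
\end{align*}

\begin{lemma}\label{hole}
We have $p-\alpha=(p-1)\Delta$, and $\Delta$ has constant term $0$.
\end{lemma}
\begin{proof}
By \eqref{par}, $\nm T+\nm{J-1}=4\nm{e_h}$. Hence $\nm T+4Z_h=(p-2)(p-J)$. Since $4\xi_2=1-(p+1)\xi_1$, expanding $\alpha$ gives
$$\alpha=\xi_1\nm T+p^2-p+1-(p-1+\xi_1)(p-J).$$
The first statement follows from $p-1+\xi_1=(p-1)(p-2)\kappa$. The second holds because $\alpha$ has constant term $p$.
\end{proof}

We shall construct one matrix for each sign $\varepsilon=\pm1$. Put $g=(n-1)/2$ and $d=64(p-1)<g$.

For an interval $S\subseteq\{1,\dots,g\}$, shift a complementary $l$-tuple of length $|S|$, written in the variable $y$, to polynomials $f_1,\dots,f_l$ with support $S$. Let $\mathcal U(S)$ be the list of the $2l$ elements $f_i\pm f_i^*$. They are ternary with support $S\cup-S$, and their norms add up to $4l|S|$ by \eqref{par}. Define lists $\mathcal U_1,\mathcal U_2$ and elements $\gamma_1,\gamma_2$ by
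$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
\varepsilon&\mathcal U_1&\gamma_1&\mathcal U_2&\gamma_2\\\hline
-1&\mathcal U(\{1,\dots,d\})&\frac p{2l}+\frac{\Delta}{256l}&\mathcal U(\{d+1,\dots,g\})&\frac p{2l}\\
1&(1)&p&\mathcal U(\{1,\dots,g\})&\frac p{2l}
\end{array}$$

For $i=1,2$, choose $u_i\in\mathcal U_i$ of sign $\varepsilon$, and put $u_0=u_1-u_2$. The \emph{labels} for $\varepsilon$ are $u_0$ and the members of $\mathcal U_1$ and $\mathcal U_2$. Put $\gamma(u_0)=1$ and $\gamma(u_i)=\gamma_i-2$, and put $\gamma(u)=\gamma_i$ for the other members $u$ of $\mathcal U_i$. By \eqref{par} and Lemma \ref{hole},
\begin{equation}\label{gram}
\nm{u_1+u_2}+\sum_u\nm u\,\gamma(u)=
\begin{cases}pn-\alpha&\text{if }\varepsilon=-1,\\ pn&\text{if }\varepsilon=1,\end{cases}
\end{equation}
where $u$ runs over the labels for $\varepsilon$. Moreover, for $i=1,2$,
\begin{equation}\label{mass}
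\sum_{u\in\mathcal U_i\cup\{u_0\}}\gamma(u)\quad\text{has constant term}\quad p-1=2h .
\end{equation}

There are $6l+3$ labels for the two signs together. Apply Proposition \ref{words} with $r=l+4(6l+3)$. Take $\varepsilon_j=0$ for $j\leq l$, and give each label $u$ four consecutive indices $j$ of its own, with $\varepsilon_j=\varepsilon\sgn u$. Then $q\leq169l$, so $2^q\leq p/2^{100}$.

Fix a label $u$. By the definition of $\Delta$,
$$\gamma(u)=e(u)+c(u)\nm T+c'(u)Z_h ,$$
where $e(u)$ is a positive multiple of $1/(256l)$ that does not exceed the constant term of $\gamma(u)$. If $\varepsilon=-1$ and $u\in\mathcal U_1$, then $c(u)=(\kappa-\eta)/(256l)$ and $c'(u)=\kappa/(64l)$. Otherwise $c(u)=c'(u)=0$.

Denote the four words given to $u$ by $\theta_{u,0},\dots,\theta_{u,3}$. Their densities are $w_i=w_0/64^i$, where $w_0\leq64^{-l}$ is a power of $1/2$. Hence $e(u)/(16w_0)$ is an integer. By Lagrange's theorem it equals $\sum_{i=0}^3x_i^2$ with nonnegative integers $x_i$. Putting $s_i=4\cdot8^ix_i$, we have
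$$e(u)=\sum_{i=0}^3w_is_i^2,\qquad s_i\leq\sqrt{2^qp}\leq h/20 .$$
The element $\rho_{u,i}=z^{h+1-s_i/2}e_{s_i}$ has sign $1$, and $s_i^2=\nm{\rho_{u,i}}+Z_{s_i}$. Expanding each $w_iZ_{s_i}$ and $c'(u)Z_h$ by Lemma \ref{tiles}, we obtain
\begin{equation}\label{demand}
\gamma(u)=\sum_{i=0}^3w_i\nm{\rho_{u,i}}+c(u)\nm T+\sum_{(j,\mu)}2\mu\nm{\tau_j}.
\end{equation}
The last sum is over a list of $O(\log p)$ pairs $(j,\mu)$, which we call the \emph{demands} of $u$. A demand is \emph{short} if it comes from some $Z_{s_i}$, and \emph{long} if it comes from $Z_h$. All the numbers $\mu$ and $c(u)$ are admissible.

Next we fit the supports together. For $1\leq i\leq h/2$, call $\{\pm(2i-1),\pm2i\}\subseteq\mathbb Z_p$ a \emph{slot}. The \emph{board} is $(\mathbb Z_p\setminus\{0\})\times[0,1)$, and its area is $p-1$. From now on, intervals in $[0,1)$ are half-open and have admissible endpoints.

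Partition $[0,1)$ into intervals $I_\varphi$ $(\varphi\in\Phi)$, where the length of $I_\varphi$ is the density of $\varphi$. Put the $31$ words of Proposition \ref{words} \ref{w5} first, beginning with one of each sign. Let $I_{u,i}$ be the union of those $I_\varphi$ for which the support of $\varphi$ lies in that of $\theta_{u,i}$. The \emph{boxes} of $u$ are the four sets $\operatorname{supp}(\rho_{u,i})\times I_{u,i}$.

A \emph{brick of type $j$} is a pair $(z^k\tau_j,D)$, where $k\geq1$ is odd, $k+2j-1\leq h$, and $D$ is an interval. It \emph{covers} the set $\pm\operatorname{supp}(z^k\tau_j)\times D$, and its \emph{height} is $|D|$. A \emph{run} is a set of bricks with the same $j$ and $D$, whose values of $k$ form an arithmetic progression with difference at least $2j$. The \emph{strip} over $D$ is $(\mathbb Z_p\setminus\{0\})\times D$.

\begin{lemma}\label{pack}
Fix $\varepsilon$. We can assign to each label $u$ an interval $D_u$ and a set of bricks so that the following hold:
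\begin{enumerate}
\item\label{p1} $D_u$ has length $c(u)$ and lies in some $I_\varphi$, where $\varphi$ has sign $-\varepsilon\sgn u$;
\item\label{p2} the bricks of $u$ consist of one set for each demand $(j,\mu)$ of $u$, and this set consists of bricks of type $j$ with total height $\mu$;
\item\label{p3} for $i=1,2$, the board is partitioned by the boxes of $u$, the strips over $D_u$ and the sets covered by the bricks of $u$, as $u$ runs over $\mathcal U_i\cup\{u_0\}$;
\item\label{p4} the bricks form $O(l\log p)$ runs, each of which belongs to one label and has its interval inside one $I_\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $i$, and consider the labels in $\mathcal U_i\cup\{u_0\}$. Their boxes are disjoint and lie over $[31/32,1)$. The numbers $c(u)$ add up to less than $1/32$. So we can choose disjoint intervals $D_u$ satisfying \ref{p1} inside the first two intervals $I_\varphi$.

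We next meet all demands of $u_0$, and then all demands $(j,\mu)$ with $j\geq2$ of the other labels, using consecutive strips beginning at $2/32$. Since $u_0$ is treated first and $c(u_0)=0$, its assignment does not depend on $i$.

For a demand $(j,\mu)$, put $k=\lfloor h/(2j)\rfloor\geq1$, and let $\mu'$ be the largest admissible number not exceeding $\mu/k$. Place $k$ bricks end to end in a strip of height $\mu'$, and one brick in a strip of height $\mu-k\mu'<p^{-5}$.

For a short demand, $k\geq0.95h/(2j)$. By Lemma \ref{tiles} and \eqref{mass}, the sum of $\mu/k$ over the short demands with $j\geq2$ is at most
$$\frac{3}{8}\cdot\frac{\sum_ue(u)}{0.95h}\leq\frac{3}{4\cdot0.95}<0.79 .$$
For a long demand, $k\geq h/(4j)$. The corresponding sum is at most
$$2l\cdot\frac{\kappa}{64l}\cdot\frac{3h^2}{8}\cdot\frac2h=\frac{3\kappa h}{128}<0.03 .$$
The demands of $u_0$ with $j=1$ have total height $1/8$ and $k=h/2$. Together with all the strips of height less than $p^{-5}$, they use height less than $0.01$. The total is less than $29/32$, so these strips do not meet the boxes.

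It remains to meet the demands $(1,\mu)$ of the labels in $\mathcal U_i$. A brick of type $j$ and height $\mu$ covers an area equal to the constant term of $2\mu\nm{\tau_j}$. Likewise, the areas of the boxes and of the strip over $D_u$ are the constant terms of the other summands of \eqref{demand}. By \eqref{mass}, the uncovered area is therefore exactly $4\sum\mu$, summed over the remaining demands.

The uncovered set is a disjoint union of $O(l\log p)$ products of an arithmetic progression of slots with an interval. Indeed, a strip used for a demand leaves only the middle gaps of its tiles and a final interval of slots, and a box leaves an initial interval of slots. So the uncovered set can be partitioned by $O(l\log p)$ runs of bricks of type $1$.

List these bricks run by run, and hand them to the remaining demands in order, cutting the interval of a brick in two whenever a demand is completed. By the area count, all bricks are used and all demands are met. Each cut creates $O(1)$ new runs. Finally, split the runs at the endpoints of the intervals $I_\varphi$.
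\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Apply Lemma \ref{pack} for both signs. Consider a run $\{(z^{k+i\delta}\tau_j,D)\mid0\leq i<k'\}$. Replace it by the $O(\log p)$ pairs $(f,D)$ with $f=z^k\tau_j\,g_i(z^\delta)$, where the $g_i$ are given by Lemma \ref{golay} for $k'$. These $f$ are ternary and have sum zero. Their supports partition the same set as before, and the sum of their norms is unchanged.

If $D\subseteq I_\varphi$, the increasing affine bijection $I_\varphi\to[0,1)$ takes $D$ to an interval with admissible endpoints. Partition this image into $O(\log p)$ $4$-adic intervals $D'$, which we call the \emph{pieces} of $D$.

Let $Y_\varepsilon$ be the sum of the following terms, where $u$ runs over the labels for $\varepsilon$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{ta} If $\varepsilon=-1$, the four terms
$$a\,(I\ot C_1),\qquad (J-2)(I\ot C_2),\qquad J\,(I\ot C_3),\qquad J\,(K_0\ot G).$$
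\item\label{tb} The term $(u_1+u_2)(\Theta_\varepsilon\ot G)$, and the terms $u\rho_{u,i}(\theta_{u,i}\ot G)$ for $0\leq i\leq3$.
\item\label{tc} For each piece $D'$ of $D_u\subseteq I_\varphi$, a term $uT(\varphi\ot B)$, where $B$ has cell $D'\times\{1,-1\}$.
\item\label{td} For each pair $(f,D)$ of $u$, with $D\subseteq I_\varphi$, and each piece $D'$ of $D$, two terms
$$u(f+f^*)(\varphi\ot B),\qquad u(f-f^*)(\varphi\ot B').$$
The cells of $B$ and $B'$ are $D'\times\{1\}$ and $D'\times\{-1\}$, in the order that gives both terms sign $\varepsilon$.
\end{enumerate}

The second tensor factors come from a single application of Proposition \ref{block}, with $\zeta_i=2^q\xi_i$ and with one cell for each term of type \ref{tc} or \ref{td} in $Y_1$ or $Y_{-1}$. Any two words commute or anticommute, so we may choose the $\sigma_{ij}$ to make all the matrices $\varphi\ot B$ anticommute pairwise. There are $O(l\log^3p)$ cells. Hence $Y_\varepsilon$ is a matrix of order $m=2^qM=2^{O(l\log^3p)}$ over the group ring. Every term has sign $\varepsilon$, so $Y_\varepsilon^*=\varepsilon Y_\varepsilon$.

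\smallskip
\textbf{Step 1.} Any two distinct terms, taken from $Y_1$ or $Y_{-1}$, anticommute.

For terms of types \ref{ta} and \ref{tb}, this follows from Proposition \ref{words} \ref{w2} and Proposition \ref{block} \ref{b1}. Terms of types \ref{tc} and \ref{td} anticommute with each other by the choice of the $\sigma_{ij}$. By Proposition \ref{words} \ref{w3} and Proposition \ref{block} \ref{b4}, they also anticommute with the terms of type \ref{tb} and with the first two terms of type \ref{ta}. Their products with the last two terms of type \ref{ta} vanish, because $TJ=fJ=f^*J=0$.

\smallskip
\textbf{Step 2.} We have $Y_1Y_1^*=mpnI$ and $Y_{-1}Y_{-1}^*=(mpn-\nm a)I$.

By Step 1, there are no cross terms. A term $FS$, where $S$ has density $w$, contributes $mw\nm FI$. Thus the terms of type \ref{ta} contribute $(m\alpha-\nm a)I$.

By \eqref{par}, the terms arising from a pair $(f,D)$ of $u$ contribute $2m|D|\nm u\nm fI$. By Lemma \ref{pack} and \eqref{demand}, the terms with label $u$ therefore contribute $m\nm u\gamma(u)I$ altogether. The assertion now follows from \eqref{gram}.

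\smallskip
\textbf{Step 3.} In every entry of $Y_\varepsilon$, the coefficient of every $z^iy^j$ is $\pm1$, except that it is $0$ when $\varepsilon=-1$, $j=0$ and the entry is diagonal.

If $\varepsilon=-1$ and $j=0$, only the terms of type \ref{ta} occur, and their supports partition the off-diagonal positions.

Otherwise there is exactly one $k\in\{1,2\}$ such that $y^j$ occurs in the members of $\mathcal U_k$. It occurs with coefficient $\pm1$ in each of them, in $u_0$ and in $u_1+u_2$, and it occurs in no other label. If $i=0$, only the first term of type \ref{tb} contributes, and $\Theta_\varepsilon\ot G$ has no zero entry.

Suppose $i\neq0$. The first component of the position lies in the support of exactly one $\varphi\in\Phi$. The map $\pi$ sends the second component to a sign and a point of $[0,1)$, and this point corresponds to a point $\omega\in I_\varphi$. By Lemma \ref{pack} \ref{p3}, the point $(i,\omega)$ of the board is covered exactly once by the labels in $\mathcal U_k\cup\{u_0\}$. If a brick covers it, the sign selects one of the two terms in \ref{td}. In all cases exactly one term contributes, and its contribution is $\pm1$.

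\smallskip
Now replace each element of the group ring by its regular representation, a real matrix of order $pn$, so that $*$ becomes transposition. Put
$$K=H\ot(TI_m)+E\ot I+H'\ot Y_{-1},\qquad N=H'\ot Y_1 .$$
By Step 3, $K$ is skew-symmetric with all off-diagonal entries $\pm1$. Since $TI_m$ commutes with $Y_1$ and $Y_{-1}$, and $Y_1Y_{-1}=-Y_{-1}Y_1$ by Step 1, the three summands of $K$ and the matrix $N$ anticommute pairwise. By Step 2,
$$KK^\top=\big(2\nm T+1+2(mpn-1-\nm T)\big)I=(2mpn-1)I .$$
By Steps 2 and 3, $N$ is a symmetric Hadamard matrix. Thus $(K,N)$ is an amicable pair of order $2mpn$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $x$ be sufficiently large. By Proposition \ref{comp}, there is a power of two $l\leq\exp(O((\log\log\log x)^2))$ such that complementary $l$-tuples exist in all lengths up to $x^2$. By repeating the members of each tuple, we may assume $l\geq(\log\log x)^2$. Note that $2^{200l^2}=x^{o(1)}$.

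\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\mathcal P$ be the set of primes $p\equiv1\pmod4$ with $2^{200l}\leq p\leq2^{200l^2}$. Brun's sieve \cite[Theorem 2.2]{HR} shows that the number of positive integers up to $x$ with no prime factor in $\mathcal P$ is
$$O\Big(x\prod_{p\in\mathcal P}(1-1/p)\Big).$$
By Mertens' theorem for the progression $1$ modulo $4$, this is $O(x/\sqrt l)$, and hence $O(x/\log\log x)$.

Discard these integers and those below $\sqrt x$. Every remaining odd $v\leq x$ has the form $pn$ with $p\in\mathcal P$ and $n>128p$. Proposition \ref{transfer} gives an amicable pair of order $2^tv$ with $t=O(l^7)$. This is at most $L(x)$ if $C$ is large enough, and Lemma \ref{double} supplies all larger exponents.

(ii) Put $p=9^{100l}$. Let $n\leq x$, and let $n'$ be the odd part of $n$. Then $128p<p^2n'\leq x^2$. Proposition \ref{transfer}, applied to $p$ and $p^2n'$, gives an amicable pair of order $2^tp^3n'$ with $t\leq a$, where $a=O(l^4)$ does not depend on $n$. By Lemma \ref{double}, there is one of order $2^a3^bn$ with $b=600l$. Both $a$ and $b$ are at most $L(x)$ if $C$ is large enough.
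\end{proof}

\begin{proof}[Proof of Corollary \ref{digraphs}]
By Theorem \ref{main} and Lemma \ref{team}, there is a doubly regular $(r,2)$-team tournament of type II. It has $2r$ vertices and valency $r-1$, and it is a commutative locally semicomplete weakly distance-regular digraph by \cite[Theorem 1.1]{YLW}. The doubly regular tournament exists by \cite{RB}. Finally, the orders in Theorem \ref{main} \ref{main2} form an arithmetic progression with difference $2^a3^b\leq6^{L(x)}$, and $L(x)=(\log x)^{o(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asy} \emph{An asymptotic form of the Hadamard conjecture}, preprint, arXiv:2612.12372.

\bibitem{BJ} J. Bang-Jensen, Locally semicomplete digraphs: a generalization of tournaments, J. Graph Theory 14 (1990), 371--390.

\bibitem{CP} M. Cati and D. V. Pasechnik, A database of constructions of Hadamard matrices, arXiv:2411.18897.

\bibitem{Cr} R. Craigen, Signed groups, sequences, and the asymptotic existence of Hadamard matrices, J. Combin. Theory Ser. A 71 (1995), 241--254.

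\bibitem{dL} W. de Launey, On the asymptotic existence of Hadamard matrices, J. Combin. Theory Ser. A 116 (2009), 1002--1008.

\bibitem{DS} S. Drappeau and X. Shao, Weyl sums, mean value estimates, and Waring's problem with friable numbers, Acta Arith. 176 (2016), 249--299.

\bibitem{DJ} C. Du and Y. Jiang, Golay complementary sequences of arbitrary length and asymptotic existence of Hadamard matrices, arXiv:2401.15381.

\bibitem{EKLO} R. Egan, I. Kotsireas, S. London and P. \'O Cath\'ain, Recent progress in the construction of Hadamard matrices, arXiv:2610.27175.

\bibitem{GS} A. V. Geramita and J. Seberry, Orthogonal Designs: Quadratic Forms and Hadamard Matrices, Marcel Dekker, New York, 1979.

\bibitem{Go} M. J. E. Golay, Complementary series, IRE Trans. Inform. Theory 7 (1961), 82--87.

\bibitem{HR} H. Halberstam and H.-E. Richert, Sieve Methods, Academic Press, London, 1974.

\bibitem{Ha} A. J. Harper, Minor arcs, mean values, and restriction theory for exponential sums over smooth numbers, Compos. Math. 152 (2016), 1121--1158.

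\bibitem{JJKS} L. K. J{\o}rgensen, G. A. Jones, M. H. Klin and S. Y. Song, Normally regular digraphs, association schemes and related combinatorial structures, S\'em. Lothar. Combin. 71 (2014), Art. B71c.

\bibitem{Kh} H. Kharaghani, New class of weighing matrices, Ars Combin. 19 (1985), 69--72.

\bibitem{Ma} Mark, Sparse multi-base representations and asymptotic existence of Hadamard matrices, preprint, aiXiv:2611.00465.

\bibitem{RB} K. B. Reid and E. Brown, Doubly regular tournaments are equivalent to skew Hadamard matrices, J. Combin. Theory Ser. A 12 (1972), 332--338.

\bibitem{Ro} P. J. Robinson, Using product designs to construct orthogonal designs, Bull. Austral. Math. Soc. 16 (1977), 297--305.

\bibitem{S76} J. Seberry Wallis, On the existence of Hadamard matrices, J. Combin. Theory Ser. A 21 (1976), 188--195.

\bibitem{S78} J. Seberry, On skew Hadamard matrices, Ars Combin. 6 (1978), 255--276.

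\bibitem{Skew} \emph{Skew and symmetric Hadamard matrices}, preprint, arXiv:2612.12658.

\bibitem{TL} C.-C. Tseng and C. L. Liu, Complementary sets of sequences, IEEE Trans. Inform. Theory 18 (1972), 644--652.

\bibitem{Tu} R. J. Turyn, Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings, J. Combin. Theory Ser. A 16 (1974), 313--333.

\bibitem{WS} K. Wang and H. Suzuki, Weakly distance-regular digraphs, Discrete Math. 264 (2003), 225--236.

\bibitem{YLW} Y. Yang, S. Li and K. Wang, Locally semicomplete weakly distance-regular digraphs, arXiv:2405.03310.

\end{thebibliography}

\end{document}
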